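\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\widetilde B}
\newcommand{\y}{\hat y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\title{A Converse to $\A=\U$ for Locally Acyclic Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complex cluster algebra of full rank is smooth and equal to its upper cluster algebra if and only if, after adding frozen variables, it is a cluster localization of a locally acyclic cluster algebra of full rank. The larger algebra can even be chosen to be covered by its cluster tori. An example of rank $7$ shows that the localization cannot be omitted.
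\end{abstract}

\section{Introduction}

A \emph{cluster algebra} $\A$ is generated by cluster variables, which are produced from one another by mutation~\cite{FZ02}. It lies inside its \emph{upper cluster algebra} $\U$, the ring of functions which are Laurent in every cluster. Berenstein, Fomin and Zelevinsky asked when the two coincide~\cite{BFZ05}.

Throughout, cluster algebras are skew-symmetrizable, of geometric type and defined over $\C$, with frozen variables inverted. \emph{Smooth} means finitely generated and regular.

\subsection{Locally acyclic cluster algebras}

The standard way to prove $\A=\U$ is to cover $\Spec\A$ by cluster localizations which are acyclic. When this can be done, $\A$ is \emph{locally acyclic}.

\begin{theorem}[\cite{Mul13,Mul14}]\label{thm:Muller}
A locally acyclic cluster algebra has $\A=\U$. If it has full rank, it is also smooth.
\end{theorem}

This applies to many marked surfaces~\cite{Mul13}, to positroid varieties~\cite{MS16} and to braid varieties~\cite{CGGLSS}. In each case the cover is found using combinatorics special to the family. Mills conjectured that, for quivers with principal coefficients and a suitably localized ground ring, $\A=\U$ is in fact equivalent to local acyclicity~\cite[Conjecture~2]{Mil18}. We know of no earlier general result which produces a cover from the equality $\A=\U$.

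\subsection{The converse}

Both conclusions of Theorem~\ref{thm:Muller} pass to cluster localizations in full rank. Our main result is that this accounts for \emph{every} smooth instance of $\A=\U$ in full rank.

\begin{theorem}\label{thm:main}
For a cluster algebra $\A$ of full rank, the following are equivalent.
\begin{enumerate}
\item $\A$ is smooth and $\A=\U$.
\item After adding frozen variables, $\A$ is a cluster localization of a locally acyclic cluster algebra of full rank.
\item After adding frozen variables, $\A$ is a cluster localization of a cluster algebra of full rank whose spectrum is covered by its cluster tori.
\end{enumerate}
If $\A$ is skew-symmetric, the larger algebras can be chosen skew-symmetric.
\end{theorem}

A point of $\Spec\A$ is \emph{deep} if it lies in no cluster torus. Singular points are deep, but so are many smooth points, even in finite type. Castronovo, Gorsky, Simental and Speyer conjectured that, for locally acyclic quivers, the deep points are those with a nontrivial stabilizer~\cite{CGSS}; Neville and Simental found counterexamples~\cite{NS26}. We deduce Theorem~\ref{thm:main} from a statement which allows singularities. It says that they are the only cause of depth which survives enlarging the seed.

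\begin{theorem}\label{thm:deep}
Let $\A$ be finitely generated and of full rank, with $\A=\U$. After adding frozen variables, $\A$ is a cluster localization of a finitely generated cluster algebra $\widehat\A=\widehat\U$ of full rank whose deep points are exactly its singular points.
\end{theorem}

Passing to a larger algebra in Theorem~\ref{thm:main}(2) is necessary.

\begin{theorem}\label{thm:example}
There is a smooth cluster algebra of full rank, with $7$ mutable variables, which has $\A=\U$ and is not locally acyclic.
\end{theorem}

This example is not skew-symmetric, and we do not know whether such a quiver exists (see Remark~\ref{rem:torus}). Our proof of Theorem~\ref{thm:deep} uses characteristic zero in an essential way.

The idea is as follows. Each cluster variable $x$ has a Hamiltonian flow. If a quiver of type $A_2$ is attached to $x$, then the original algebra appears as a freezing of the new one in five ways, which differ by this flow. When $\A=\U$, the flows and the dilations together move a smooth point in every direction. So a point which is deep in one copy of $\A$ may fail to be deep in another. The main work is to arrange this at every smooth point of the enlarged variety, including the points created along the way.

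\section{Cluster algebra recollections}

This section fixes notation and lists the results we quote.

\subsection{Seeds and freezing}

A \textit{seed} consists of variables $x_1,\dots,x_N$, of which the first $n$ are mutable, and an integral $N\times n$ matrix $\B$ with columns $b_k$. The top $n\times n$ block is denoted $B$. We regard a diagonal matrix $D$ of positive integers $d_k$, with $DB$ skew-symmetric, as part of the data. Write
\[
\y_k:=x^{b_k},\qquad x_kx_k'=x^{[b_k]_+}+x^{[-b_k]_+}.
\]
The seed has \textit{full rank} if $\B$ has rank $n$, and \textit{really full rank} if the rows of $\B$ span $\Z^n$. Both conditions are preserved by mutation and freezing.

Let $\mu$ be a product of mutable variables in a seed, and let $\A^\dagger$ and $\U^\dagger$ be obtained by freezing these variables. Then $\A^\dagger$ is a \textit{cluster localization} if $\A^\dagger=\A[\mu^{-1}]$. A family of cluster localizations is a \textit{cover} if the corresponding elements $\mu$ generate the unit ideal of $\A$. A seed is \textit{isolated} if $B=0$. We use the following facts.
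\begin{itemize}
\item[(F1)] If $\A^\dagger=\U^\dagger$, then $\A^\dagger$ is a cluster localization. If this holds for each member of a cover, then $\A=\U$. A locally acyclic cluster algebra has a cover by isolated ones~\cite{Mul14}.
\item[(F2)] In full rank, $\U=\bigcap_{k\le n}\U_k$, where $\U_k:=\C[x_i^{\pm1}\mid i\neq k][x_k,x_k']$ \cite[Corollary~1.9, Lemma~4.1]{BFZ05}. Localizing this finite intersection gives $\U^\dagger=\U[\mu^{-1}]$.
\item[(F3)] For an acyclic seed, $\A$ is generated over its coefficient ring by the $x_k$ and $x_k'$, subject only to the exchange relations \cite[Corollary~1.21]{BFZ05}.
\end{itemize}

\subsection{Adding frozen variables}

To \textit{add frozen variables} is to append rows to $\B$. In full rank this changes very little. The next two lemmas are standard; cf.~\cite{Fra16} and \cite[Section~5]{LS22}.

\begin{lemma}\label{lem:frozen}
In full rank, each of the properties `$\A=\U$', `$\A$ is finitely generated' and `$\A$ is smooth' holds before adding frozen variables if and only if it holds afterwards. In really full rank, adding frozen variables tensors $\A$ and $\U$ with a Laurent ring.
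\end{lemma}

\begin{proof}
Let $z$ be the tuple of new variables, and let $\A'$ and $\U'$ be the new algebras. The new rows are combinations of the old rows with coefficients in $\frac1e\Z$, for some $e\geq1$; in really full rank we may take $e=1$. So rescaling the $x_i$ by suitable monomials in $z^{\pm1/e}$ turns the old $\y_k$ into the new $\y_k$. This rescaling takes every old cluster variable to the new one times such a monomial. Hence
\[
\A\otimes\C[z^{\pm1/e}]\simeq\A'\otimes_{\C[z^{\pm1}]}\C[z^{\pm1/e}],
\]
and likewise for $\U$. Both base changes are smooth and faithfully flat.
\end{proof}

\section{Windows, flows and pentagons}

In this section and the next, a \textit{cluster variety} $X$ is the set of closed points of $\Spec\U$, where $\U$ is finitely generated and of really full rank. The \textit{dilation group} $H$ of $X$ is the torus of rescalings of the $x_i$ which fix every $\y_k$. It acts on $X$ and rescales every cluster variable. \emph{All subsets of cluster varieties are assumed to be $H$-stable.}

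\subsection{Windows}

A window is a way of seeing one exchange matrix inside another.

\begin{definition}
A \textit{window} from a cluster variety $Y$ to a cluster variety $X$ consists of a seed of each, and an identification of the pair $(B,D)$ of $X$ with a principal submatrix of the pair of $Y$. Windows related by simultaneous mutation are identified. The \textit{domain} of the window is $\{\mu\neq0\}\subseteq Y$, where $\mu$ is the product of the remaining mutable variables of $Y$.
\end{definition}

By (F2), the domain is the cluster variety $Y^\dagger$ of the freezing at $\mu$.

\begin{lemma}\label{lem:window}
A window determines a morphism $\pi\colon Y^\dagger\to X$ such that, in corresponding seeds, $\pi^*$ preserves each $\y_k$, multiplies each mutable variable by a frozen Laurent monomial, and sends frozen variables to frozen Laurent monomials. These conditions determine each point $\pi(q)$ up to dilation. The map $\pi$ sends dilation orbits of $Y^\dagger$ into dilation orbits of $X$, and $\pi(q)$ is smooth if and only if $q$ is.
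\end{lemma}

\begin{proof}
Append the frozen rows of $Y^\dagger$ to the matrix of $X$. By Lemma~\ref{lem:frozen}, the resulting variety is the product of $X$ with a torus, and also the product of $Y^\dagger$ with a torus. Let $\pi$ be the inclusion of $Y^\dagger\times\{1\}$ followed by the projection to $X$. It has the required form, and it preserves and reflects smoothness. Two maps of this form differ by a monomial rescaling which fixes every $\y_k$, and the value of that rescaling at any point is a dilation. In the same way, a dilation of $Y^\dagger$ induces a dilation of $X$.
\end{proof}

We denote a window by its map $\pi$, and say that it is \textit{defined} at the points of its domain. Windows can be composed. The ambiguity in $\pi$ is harmless, since our subsets are stable under dilation.

\subsection{Flows}

Let $E:=(I_n\mid0)$, so that $E\B=B$, and choose an integral matrix $J$ with $J\B=I_n$. Then
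\[
\Lambda:=J^TDE-E^TDJ-J^TDBJ
\]
is integral and skew-symmetric, and $\B^T\Lambda=DE$. Define a Poisson bracket by $\{x_i,x_j\}=\Lambda_{ij}x_ix_j$. In every other seed this bracket has the same form, for an integral matrix satisfying the same equation~\cite{GSV03,BZ05}.

Let $x=x_k$ be a mutable variable in any seed, and let $w$ be the $k$th column of $\Lambda$. Thus $w_k=0$ and $\B^Tw=d_ke_k$. The \textit{flow} of $x$ is given by\footnote{Up to reparametrization, this is the Hamiltonian flow of $x$. For closely related flows which describe mutation, see~\cite{LR18}.}
\[
\Phi_c^*(x_i):=\lambda^{w_i}x_i,\qquad\lambda:=1+cx.
\]
It fixes $x$, multiplies $\y_k$ by $\lambda^{d_k}$, and fixes the other $\y_j$.

\begin{lemma}\label{lem:flow}
This formula defines a morphism $(p,c)\mapsto\Phi_c(p)$ from $\{1+cx\neq0\}\subseteq X\times\C$ to $X$. On $\{x\neq0\}$ it is an action $p\mapsto\lambda\cdot p$ of $\C^\times$. On $\{x=0\}$ it is an action of $\C$, with
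\begin{equation}\label{eq:translate}
\Phi_c^*(x_k')=x_k'+c\,d_k\,x^{[b_k]_+}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\neq k$, the flow multiplies $x_j'$ by a power of $\lambda$. It sends $x_k'$ to a power of $\lambda$ times
\[
x_k'+x^{[b_k]_+}\frac{\lambda^{d_k}-1}{x},
\]
and the fraction is a polynomial in $c$ and $x$. So each $\U_j$ maps into $\U_j[c,\lambda^{-1}]$, and (F2) gives the morphism. The other claims follow from this formula and from $\Phi_c\Phi_{c'}=\Phi_{c+c'+cc'x}$.
\end{proof}

For a closed set $F\subseteq X$, let $F^x$ be the union of the orbits of the flow which are contained in $F$. Pull back generators of the ideal of $F$ by $\Phi$ and clear the powers of $\lambda$. This gives polynomials in $c$, of degree at most some $M\geq1$, whose coefficients cut out $F^x$. So $F^x$ is closed, and
\begin{equation}\label{eq:bound}
\text{if }\Phi_c(p)\in F\text{ for more than $M$ values of $c$, then }p\in F^x.
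\end{equation}
The set $F^x$ is $H$-stable, because dilations permute the orbits of the flow.

The hypothesis $\A=\U$ enters through the next proposition. It combines the existence of an open torus orbit of symplectic leaves \cite[Theorem~4.1]{MNTY} with an argument used for character varieties by Goldman and Xia~\cite{GX11}. We include a proof.

\begin{proposition}\label{prop:transitive}
Assume $\A=\U$. Let $F\subsetneq X$ be closed, with $F=F^x$ for each mutable variable $x$ of each seed. Then $F$ consists of singular points of $X$.
\end{proposition}

\begin{proof}
For mutable $x$, the vector field $\{-,x\}$ is the derivative of $\Phi_c$ at $c=0$. For frozen $x$, it is $x$ times an infinitesimal dilation. These variables and the inverses of the frozen ones generate $\U$. So for every $f\in\U$, the field $\{-,f\}$ is regular and tangent to $F$. The same is true of the infinitesimal dilations $\xi_j$ given by the columns of an integral matrix $K$, chosen to be a basis of $\ker\B^T$. It suffices to show that all these fields span each tangent space of the smooth locus.

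Consider the bundle map $df\mapsto\{-,f\}+\sum_j\xi_j(f)\xi_j$. On a cluster torus, its matrix in logarithmic frames is $\Lambda+KK^T$. If a real vector $a$ is in the kernel, then $a^TKK^Ta=0$, so $a=\B a'$ for some $a'$. Then $0=\Lambda\B a'=-E^TDa'$, so $a=0$. The determinant of the bundle map is therefore a nonzero constant times $\Omega^{-2}$, where $\Omega:=\bigwedge_i d\log x_i$. Mutation changes $\Omega$ only by a sign. The cluster tori cover the normal variety $X$ up to codimension $2$, because $\U$ is the intersection of their coordinate rings. So $\Omega$ is regular and nowhere zero on the smooth locus, and the bundle map is an isomorphism there.
\end{proof}

\subsection{Pentagons}

Let $m=\prod_{k\le n}x_k^{a_k}$, with $a_k\geq0$. To \textit{attach a pentagon along $m$}, add mutable variables $z_1,z_2$ with symmetrizer $1$, and frozen variables $c_1,c_2$. Put $\alpha:=c_1m$ and $\beta:=c_2m$, and define the new matrix by
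\[
\y_{z_1}:=\alpha z_2,\qquad\y_{z_2}:=\beta/z_1,\qquad\y_k^{\,\mathrm{new}}:=\y_k\,(z_1z_2)^{-d_ka_k}.
\]
It is skew-symmetrizable and of really full rank, and it is skew-symmetric if $D=I_n$. Mutating only the new variables produces $z_1,\dots,z_5$, indexed modulo $5$, with
\begin{equation}\label{eq:pentagon}
\begin{gathered}
z_1z_3=1+\alpha z_2,\qquad z_2z_4=1+\beta z_3,\qquad z_3z_5=z_4+\alpha,\\
z_4z_1=z_5+\alpha\beta,\qquad z_5z_2=z_1+\beta.
\end{gathered}
\end{equation}
Call the seed containing $z_j$ and $z_{j+1}$ the $j$th seed. The mutation rule for $\y$ shows that in this seed $\y_k^{\,\mathrm{new}}=\y_k\kappa_j^{d_ka_k}$, where
\begin{equation}\label{eq:kappa}
\kappa_{j+1}/\kappa_j=(1+\eta_j)^{\epsilon_j}
\end{equation}
and the terms are as follows.
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
\kappa_j&1/(z_1z_2)&z_3/z_2&z_3z_4&z_4^2/z_5&z_5/z_1^2\\
\eta_j&\alpha z_2&\beta z_3&\alpha/z_4&\alpha\beta/z_5&\beta/z_1\\
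\epsilon_j&1&1&-1&-2&-1
\end{array}
\]
Here $\eta_j$ is $\y_{z_j}^{\pm1}$ in the $j$th seed. No old variable occurs in $\kappa_j$, so $B$ is a principal submatrix in all five seeds.

\begin{lemma}\label{lem:pentagon}
Attaching a pentagon to a cluster variety $X$ gives a cluster variety, which is covered by the domains of five windows to $X$. The first two windows are defined wherever $m=0$. If $X$ has $\A=\U$, then so does the new variety.
\end{lemma}

\begin{proof}
Work modulo a prime of the new cluster algebra, and use~\eqref{eq:pentagon}. If $m=0$, then $z_1,z_2,z_3\neq0$. If $m\neq0$, then $z_j=0$ implies $z_{j-1}z_{j+1}\neq0$. Since $5$ is odd, two consecutive $z_j$ are then nonzero. So the five products $z_jz_{j+1}$ generate the unit ideal. Freezing $z_j$ and $z_{j+1}$ gives the old seed with added frozen variables. The lemma now follows from Lemma~\ref{lem:frozen}, (F1) and (F2).
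\end{proof}

An \textit{extension} of $X$ is obtained by finitely many steps, each of which attaches a pentagon along a monomial in some seed of the current variety.

We will repeatedly use the extension $X^{(k)}$ obtained by attaching $k$ pentagons along a single variable $x$. It is covered by windows $\pi_\tau$ to $X$, for $\tau\in(\Z/5)^k$. Let $\kappa_\tau$ be the product of the functions $\kappa_{\tau_i}$ of the individual pentagons. We may take $\pi_\tau^*(x_i)=\kappa_\tau^{w_i}x_i$, with $w$ as in the flow of $x$. Then $\pi_\tau^*(x)=x$, and
\begin{equation}\label{eq:mult}
\pi_{\tau'}(q)=\frac{\kappa_{\tau'}(q)}{\kappa_\tau(q)}\cdot\pi_\tau(q)
\end{equation}
whenever both windows are defined at $q$ and $x(q)\neq0$.

Let $\mathbf1:=(1,\dots,1)$, and let $\gamma_i$ be the function $c_1z_2$ of the $i$th pentagon. For $\tau\in\{1,2\}^k$, equation~\eqref{eq:kappa} gives $\pi_\tau=\Phi_c\circ\pi_{\mathbf1}$, where $c$ is the regular function defined by $1+cx=\prod_{\tau_i=2}(1+\gamma_ix)$. So when $x(q)=0$, every $\gamma_i(q)$ is nonzero, and
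\begin{equation}\label{eq:add}
\pi_\tau(q)=\Phi_c(\pi_{\mathbf1}(q)),\qquad c=\sum_{\tau_i=2}\gamma_i(q).
\end{equation}

\section{Removing deep points}

This section proves Theorems~\ref{thm:main} and~\ref{thm:deep}.

\subsection{Avoidable sets}

Given $F\subseteq X$, we want an extension in which every smooth point is sent outside $F$ by some window. For the induction we need a relative version, where $X$ is itself seen through a window.

\begin{definition}
A subset $F\subseteq X$ is \textit{avoidable} if the following holds for every cluster variety $Y$ and every window $\pi$ from $Y$ to $X$. There are an extension $Y'$ of $Y$ and a window $\rho$ from $Y'$ to $Y$, such that each smooth point $q\in Y'$ satisfies one of two conditions.
\begin{itemize}
\item[(a)] For some window $\sigma$ from $Y'$ to $Y$, the window $\pi\sigma$ is defined at $q$, and $\pi\sigma(q)\notin F$.
\item[(b)] The window $\rho$ is defined at $q$, but $\pi\rho$ is not.
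\end{itemize}
\end{definition}

Any set of singular points is avoidable; take $Y'=Y$. The next two lemmas are the only other source of avoidable sets we need.

\begin{lemma}\label{lem:cut}
Let $F\subseteq X$, and let $\pi_1$ be a window from $X$ to $X_1$ with domain $O$. If $F\setminus O$ is avoidable, and $\pi_1(F\cap O)$ lies in an avoidable set $F_1$, then $F$ is avoidable.
\end{lemma}

\begin{proof}
Fix $Y$ and $\pi$. Apply the definition to $F_1$ and the window $\pi_1\pi$, to obtain $Y_1$ and $\rho_1$. Call a point of $Y_1$ \emph{good} if it satisfies (a) for $F$ and $\pi$. Condition (a) for $F_1$ implies this. So at a smooth point which is not good, $\rho_1$ is defined and $\pi_1\pi\rho_1$ is not.

Next apply the definition to $F\setminus O$ and the window $\pi\rho_1$, to obtain an extension $Y_2$ of $Y_1$ and a window $\rho_2$. We claim that $Y_2$ and $\rho:=\rho_1\rho_2$ work for $F$. Let $q\in Y_2$ be smooth. If some window sends $q$ to a good point, then $q$ satisfies (a). Assume that none does.

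Suppose $q$ satisfies (a) for $F\setminus O$, by means of $\sigma$. Then $\pi\rho_1\sigma(q)\notin F\setminus O$. Since $\sigma(q)$ is not good, this point is also outside $O$. So it is outside $F$, and $\sigma(q)$ is good after all, a contradiction. Hence $q$ satisfies (b) for $F\setminus O$; that is, $\rho_2$ is defined at $q$ and $\pi\rho$ is not. Since $\rho_2(q)$ is not good, $\rho$ is defined at $q$. This is (b) for $F$.
\end{proof}

For closed $F\subseteq X$, let $F^{(k)}\subseteq X^{(k)}$ be the closed set of points $q$ such that $\pi_\tau(q)\in F$ for every $\pi_\tau$ defined at $q$.

\begin{lemma}\label{lem:lift}
If $F^{(k)}$ is avoidable, then so is $F$.
\end{lemma}

\begin{proof}
Fix $Y$ and $\pi$, with domain $\{\mu\neq0\}$, and mutate so that the seed of the window contains $x$. Let $Y_1$ be obtained from $Y$ by attaching $k$ pentagons along $\mu x$. It has windows $\tilde\pi_\tau$ to $Y$. Freezing the variables in $\mu$ gives a window $\pi'$ from $Y_1$ to $X^{(k)}$, and $\pi_\tau\pi'$ and $\pi\tilde\pi_\tau$ are the same window.

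Apply the definition to $F^{(k)}$ and $\pi'$, to obtain $Y'$ and $\rho'$. If a smooth point $q$ satisfies (a) by means of $\sigma$, then $\pi_\tau\pi'\sigma(q)\notin F$ for some $\tau$. So $q$ satisfies (a) for $F$ by means of $\tilde\pi_\tau\sigma$. If $q$ satisfies (b), then $\mu$ vanishes at $\rho'(q)$. By Lemma~\ref{lem:pentagon}, $\tilde\pi_{\mathbf1}$ is defined there, and $q$ satisfies (b) for $F$ with $\rho:=\tilde\pi_{\mathbf1}\rho'$.
\end{proof}

A \textit{reduction} of a closed set $F$ is a closed subset $G\subseteq F$ such that $F$ is avoidable if $G$ is.

\begin{corollary}\label{cor:reduce}
Let $F'\subseteq F\subseteq X$ be closed, and let $G$ be a reduction of $F^{(k)}$. Suppose that $\pi_{\mathbf1}$ maps $G\cap\{x=0\}$ into $F'$, and that every $\pi_\tau$ maps $G\cap\{x\neq0\}$ into $F'$ where it is defined. Then $F'$ is a reduction of $F$.
\end{corollary}

\begin{proof}
Remove the domains of the $\pi_\tau$ from $G$ one at a time, starting with $\pi_{\mathbf1}$. The first step removes all points with $x=0$, and nothing is left at the end. If $F'$ is avoidable, then repeated use of Lemma~\ref{lem:cut} shows that $G$ is avoidable. Hence so is $F^{(k)}$, and Lemma~\ref{lem:lift} applies.
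\end{proof}

\subsection{Tight sets}

A closed set is \textit{tight} if it has no reduction other than itself. A reduction of a reduction is a reduction, and $X$ is Noetherian, so every closed set has a tight reduction. We will show that tight sets are preserved by all flows, using a simple count.

\begin{lemma}\label{lem:count}
Let $K_1,\dots,K_k$ be nonempty finite subsets of an abelian group. If $K:=K_1\cdots K_k$ has at most $k$ elements, then for some $i$, it is stable under multiplication by $a/b$ for all $a,b\in K_i$.
\end{lemma}

\begin{proof}
The sizes of the partial products cannot increase strictly at each of the $k$ steps. So for some $i$, the set $P:=K_1\cdots K_{i-1}$ has $|PK_i|=|P|$. Then $Pa=Pb$ for all $a,b\in K_i$.
\end{proof}

\begin{proposition}\label{prop:tight}
If $F$ is a tight subset of a cluster variety $X$, then $F=F^x$ for each mutable variable $x$ of each seed.
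\end{proposition}

\begin{proof}
We prove three claims, each for all $X$, $F$ and $x$ before the next. Let $M$ be as in~\eqref{eq:bound}, and let $G$ be a tight reduction of $F^{(M)}\subseteq X^{(M)}$.

\medskip
\emph{Claim 1. An irreducible component of $F$ on which $x$ vanishes is preserved by the flow of $x$.}

Let $F'$ be the union of $F^x$ and the closure of $F\cap\{x\neq0\}$. Let $q\in G$ have $x(q)=0$. No nonempty finite subset of $\C$ is stable under a nonzero translation. So by Lemma~\ref{lem:count}, the sums in~\eqref{eq:add} take more than $M$ values, and $\pi_{\mathbf1}(q)\in F^x$. Corollary~\ref{cor:reduce} now gives $F=F'$. Thus a component $C\subseteq\{x=0\}$ lies in $F^x$. The set $\Phi(C\times\C)$ is irreducible, lies in $F$ and contains $C$, so it equals $C$.

\medskip
Let $G^\circ$ be the set of points of $G$ at which $x\neq0$ and at most one $z_j$ vanishes in each pentagon. This set is dense in $G\cap\{x\neq0\}$. Indeed, consecutive $z_j$ never vanish together where $x\neq0$. Suppose $z_j$ and $z_{j+2}$ both vanish on a component of $G$ which meets $\{x\neq0\}$. By Claim~1 for $G$, this component is preserved by the flow of $z_j$. But by~\eqref{eq:translate} and~\eqref{eq:pentagon}, that flow changes $z_{j+2}$ wherever $x\neq0$, which is a contradiction.

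At a point of $G^\circ$, each pentagon has at least two indices $j$ with $z_jz_{j+1}z_{j+2}\neq0$. We can therefore choose one with $j\neq4$, so that $\epsilon_j=\pm1$. Note that $\eta_j\neq0$ at this point.

\medskip
\emph{Claim 2. If $p\in F$ and $x(p)\neq0$, then $F$ contains the orbit of $p$ under some nontrivial finite subgroup of $\C^\times$.}

Let $F'$ be the union of $F\cap\{x=0\}$ and the set of points with this property. It contains $F^x$. By~\eqref{eq:bound}, only subgroups of order at most $\max(M,2)$ need to be considered, so $F'$ is closed.

Let $q\in G^\circ$. Let $K_i\subseteq\C^\times$ be the set of values $\kappa_j(q)$, over those windows of the $i$th pentagon which are defined at $q$. By~\eqref{eq:kappa} and the choice above, $|K_i|\geq2$. Put $K:=K_1\cdots K_M$. If $\pi_\tau$ is defined at $q$ and $p:=\pi_\tau(q)$, then~\eqref{eq:mult} shows that $\lambda\cdot p\in F$ for all $\lambda\in K/\kappa_\tau(q)$. This set of $\lambda$ contains $1$. If $|K|>M$, then $p\in F^x$. Otherwise $K$ is stable under some $\zeta\neq1$ by Lemma~\ref{lem:count}, and $\zeta$ is a root of unity. In either case $p\in F'$.

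By density, the same holds for all $q\in G\cap\{x\neq0\}$ in the domain of $\pi_\tau$. Corollary~\ref{cor:reduce} gives $F=F'$.

\medskip
\emph{Claim 3. If $p\in F$ and $x(p)\neq0$, then $p\in F^x$.}

Let $F':=(F\cap\{x=0\})\cup F^x$, and let $q\in G^\circ$. Choose a window $\pi_\tau$ defined at $q$, with every $\tau_i\neq4$, and work in its seed. Write $z^{(i)}$ and $\eta^{(i)}$ for the functions $z_{\tau_i}$ and $\eta_{\tau_i}$ of the $i$th pentagon.

The $\C^\times$-action of $z^{(i)}$ multiplies $\eta^{(i)}$ by $\lambda^{\pm1}$ and fixes the other $\eta^{(i')}$. On the domain of $\pi_\tau$ it acts by dilations of the freezing, so it changes $\pi_\tau(q)$ only by a dilation. By Claim~2 for $G$, the orbit of $q$ under some nontrivial finite subgroup stays in $G$. The average of $|1+\eta^{(i)}|^2$ over this orbit is $1+|\eta^{(i)}(q)|^2>1$. Treating each $i$ in turn, we find $\tilde q\in G$ with
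\[
\pi_\tau(\tilde q)\in H\pi_\tau(q),\qquad|1+\eta^{(i)}(\tilde q)|>1\quad\text{for all }i.
\]
Every window $\pi_{\tau'}$ with $\tau_i'\in\{\tau_i,\tau_i+1\}$ is then defined at $\tilde q$. No nonempty finite subset of $\C^\times$ is stable under a number of modulus other than $1$. So by~\eqref{eq:kappa} and Lemma~\ref{lem:count}, the $\kappa_{\tau'}(\tilde q)$ take more than $M$ values. Hence $\pi_\tau(\tilde q)$ lies in $F^x$, and so does $\pi_\tau(q)$.

By~\eqref{eq:mult}, every $\pi_{\tau'}$ defined at $q$ sends $q$ into $F^x$. Density and Corollary~\ref{cor:reduce} give $F=F'$.

\medskip
Claims~1 and~3 show that every component of $F$ lies in the closed set $F^x$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
By Lemma~\ref{lem:frozen}, we may append an identity matrix to $\B$, and so assume really full rank. Let $X$ be the cluster variety of $\A$, and let $F$ be the complement of one cluster torus. By Propositions~\ref{prop:tight} and~\ref{prop:transitive}, a tight reduction of $F$ consists of singular points. It is therefore avoidable, and so is $F$.

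Apply the definition with $Y=X$ and $\pi$ the identity, to obtain an extension $\widehat X$. Condition (b) is impossible here. So each smooth $q\in\widehat X$ is sent into a cluster torus of $X$ by some window. In the corresponding seed of $\widehat X$, no variable vanishes at $q$. Thus $q$ is not deep.

By Lemma~\ref{lem:pentagon}, the cluster algebra $\widehat\A$ of $\widehat X$ is finitely generated and equals $\widehat\U$. Freezing the pentagons in reverse order recovers $\A$ with added frozen variables. This is a cluster localization, by Lemma~\ref{lem:frozen} and (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). The variety $\widehat X$ above is covered by windows to $X$, so it is smooth and has no deep points. This gives (3), with a skew-symmetric algebra if $D=I_n$. Cluster tori are isolated cluster localizations, so (3) implies (2).

Assume (2), and write the cluster localization as $\A^\dagger=\widehat\A[\mu^{-1}]$. By Theorem~\ref{thm:Muller} and (F2), it is smooth and equals $\widehat\U[\mu^{-1}]=\U^\dagger$. Lemma~\ref{lem:frozen} gives (1).
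\end{proof}

\section{A smooth cluster algebra which is not locally acyclic}

This section proves Theorem~\ref{thm:example}. Its notation is independent of the previous two sections. Take mutable variables $s,u,v,\ell,w,x,y$, with symmetrizers $1,1,1,2,4,2,2$, and frozen variables $r,t_a,t_b$. Define a seed by\footnote{The seed is modeled on a triangulated sphere with two punctures and three orbifold points~\cite{FST12}, with an extra variable $s$. We will not use this description.}
\begin{equation}\label{eq:seed}
\begin{gathered}
\y_s=\frac{ru}{v},\qquad\y_u=\frac{v^2}{s\ell},\qquad\y_v=\frac{s\ell}{u^2},\qquad\y_\ell=\frac{u^2w}{v^2xy},\\
\y_w=\frac{t_ax^2y^2}{t_b\ell^2},\qquad\y_x=\frac{t_b\ell}{w},\qquad\y_y=\frac{\ell}{w}.
\end{gathered}
\end{equation}
These monomials are multiplicatively independent, so the seed has full rank.

\subsection{A ring of invariants}

For plane vectors, write $[p,q]$ for the determinant and $p\otimes q$ for the matrix $\xi\mapsto[q,\xi]p$. Given scalars $r\neq0$, $s$, $z$ and vectors $e,g,a,a^*,b,b^*$, put
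\begin{gather*}
\theta:=r+r^{-1}+sz,\qquad f:=sg-re,\qquad P_a:=1+a^*\otimes a,\qquad P_b:=1+b^*\otimes b,\\
T:=1-rz\,e\otimes e+(\theta-r)\,e\otimes g-r\,g\otimes e+s\,g\otimes g.
\end{gather*}
Put $t_a:=\det P_a=1+[a,a^*]$, and define $t_b$ likewise. Let $W$ be the variety of $(r,s,z,e,g)$ with $[e,g]=\theta$. It is smooth and irreducible of dimension $6$. On $W$ we have $T=T_eT_f$, where $T_p:=1+s^{-1}p\otimes p$. So $\det T=1$ and $\tr T=2-\theta^2$. Define
\[
V:=\{\tr(P_aP_bT)=0,\ t_at_b\neq0\}\subseteq W\times(\C^2)^4,\qquad R:=\C[V]^{SL_2}.
\]
By the first fundamental theorem of invariant theory, $R$ is generated by $r^{\pm1}$, $s$, $z$, $t_a^{-1}$, $t_b^{-1}$ and the brackets of the six vectors.

\begin{lemma}\label{lem:R}
The ring $R$ is a smooth domain of dimension $10$.
\end{lemma}

\begin{proof}
We have $\tr(P_aP_bT)=\tr(P_bT)+[a,P_bTa^*]$. So $V$ is a family of irreducible $3$-dimensional quadrics in $(a,a^*)$, with $\{t_a=0\}$ removed. Hence $V$ is irreducible of dimension $13$.

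By this formula and its analogue for $b$, the differential of the trace is nonzero unless $a=a^*=b=b^*=0$. In that case $\theta^2=2$. The critical values of $\theta$ on $W$ lie in $\{0,\pm2\}$, so the differential is nonzero there as well. Thus $V$ is smooth.

If the six vectors lay on one line, the trace would be $2$. So at each point of $V$ two of them form a basis, and $V\to\Spec R$ is a principal $SL_2$-bundle.
\end{proof}

Define elements of $R$ by
\[
u:=[e,a],\quad v:=[f,a],\quad\ell:=[a,Ta],\quad w:=[P_bTa,a],\quad x:=[b,a],\quad y:=[b^*,a].
\]
With $h:=sT_ea=sa+ue$, they satisfy the exchange relations of~\eqref{eq:seed}:
\begin{align*}
ss'&=ru+v,&s'&=[g,a],\\
uu'&=v^2+s\ell,&u'&=-u-\theta v,\\
vv'&=u^2+s\ell,&v'&=-v-\theta u,\\
\ell\ell'&=u^2w+v^2xy,&\ell'&=[a,P_bh]=-u^2-y[b,h],\\
ww'&=t_ax^2y^2+t_b\ell^2,&w'&=[TP_aP_ba,a],\\
xx'&=t_b\ell+w,&x'&=[b^*,Ta],\\
yy'&=\ell+w,&y'&=[b,Ta].
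\end{align*}
The relation for $\ell$ is the Pl\"ucker relation for $Ta,a,T_ea,P_b^{-1}a$. The relation for $x$ follows from the one for $y$ and the Pl\"ucker relation for $b,b^*,Ta,a$. The relation for $w$ is the identity
\begin{equation}\label{eq:gram}
[P\xi,\xi]\,[P\eta,\eta]=[P\xi,\eta]^2+\det(P)\,[\xi,\eta]^2\qquad(\tr P=0),
\end{equation}
with $P=P_bTP_a$, $\xi=a$ and $\eta=P_ba$. The others follow by expanding the definitions, as does
\begin{equation}\label{eq:z}
u\,(s'/r+zv)=-\ell-s'v.
\end{equation}

\begin{proposition}\label{prop:RU}
The ten functions $s,u,v,\ell,w,x,y,r,t_a,t_b$ are algebraically independent, and $R=\U$.
\end{proposition}

\begin{proof}
Choose one of the seven mutable functions. Let $L\subseteq\operatorname{Frac}R$ be generated by the ten functions, the seven primed functions, and the inverses of the nine functions not chosen. We show that $R\subseteq L$, by recovering the scalars, and the vectors up to $SL_2$, over $L$.
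\begin{itemize}
\item One of $u,v$ is a unit, so the formulas for $u'$ and $v'$ give $\theta$. One of $s,uv$ is a unit, so the definition of $\theta$ or~\eqref{eq:z} gives $z$.
\item All brackets among $a,e,f,g$ are now in $L$, and one of $[e,a],[f,a]$ is a unit. This recovers these vectors, with $a=(1,0)$, and hence $T$ and $h$.
\item If $\ell$ is a unit, then $b$ and $b^*$ are recovered from their brackets with $a$ and $Ta$. Otherwise $u,x,y$ are units. Then $b$ is recovered from its brackets with $a$ and $h$, and $b^*$ from its brackets with $a$ and $b$.
\item The function $t_a$ determines $a^*$ up to adding $\lambda a$. The trace equation and the formula for $w'$ are affine in $\lambda$, with leading coefficients $-w$ and $xy\ell$. One of these is a unit, which recovers $a^*$.
\end{itemize}
In particular, the ten functions generate $\operatorname{Frac}R$, so they are independent by Lemma~\ref{lem:R}. The rings $L$ are then the rings $\U_k$ of (F2), and $R\subseteq\U$.

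For the reverse inclusion we use a variant of the criterion in \cite[Proposition~3.6]{FP16}. We first check that $\{u=v=0\}$ and $\{\ell=w=0\}$ have codimension at least $2$ in $V$. The locus $a=0$ has dimension $11$. Away from it, forgetting $a^*$ has $1$-dimensional fibers, and the remaining data vary freely. For fixed $a\neq0$, the equations $u=v=0$ say that $e$ is parallel to $a$, and that either $s=0$ or $g$ is parallel to $a$. Both loci have dimension $4$ in $W$. Finally, $\ell$ is a nonzero function which does not involve $b$ or $b^*$. Where it vanishes, $w=[b^*,a][b,Ta]$ is a nonzero function of $(b,b^*)$.

So each height one prime $\mathfrak p$ of $R$ misses a product $\mu$ of one of $u,v$ with one of $\ell,w$. The oriented cycles of the seed are on $\{s,u,v\}$, $\{\ell,u,v\}$, $\{\ell,w,x\}$ and $\{\ell,w,y\}$. The freezing at $\mu$ is therefore acyclic. By Theorem~\ref{thm:Muller} and (F3),
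\[
\U\subseteq\U^\dagger=\A^\dagger\subseteq R[\mu^{-1}]\subseteq R_{\mathfrak p}.
\]
Since $R$ is normal, $\U\subseteq R$.
\end{proof}

\subsection{Generation by cluster variables}

Here a \textit{unit} means a nonzero constant times a frozen Laurent monomial. The part of $\U_k$ of degree $-1$ in $x_k$ is generated by $x_k'$ over the Laurent ring in the other variables. This has two consequences.
\begin{itemize}
\item[(i)] Suppose $F\in\U$, and $x_kF$ is a binomial in the other variables which is irreducible as a Laurent polynomial and is divisible by no mutable variable. Then $F$ is a unit times $x_k'$.
\item[(ii)] Suppose an automorphism of $\U$ permutes the units, and takes one cluster to a cluster up to units. Then it does the same for the adjacent clusters, and so it maps $\A$ onto $\A$.
\end{itemize}

\begin{proposition}\label{prop:AR}
The seed~\eqref{eq:seed} has $\A=\U$.
\end{proposition}

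\begin{proof}
Mutate at $s$, $u$ and $v$ in turn. By (i) and~\eqref{eq:z}, this produces $s'$, $s'/r+zv$ and $z$, up to units. So $z$ and $[e,g]=\theta$ lie in $\A$, as do $[a,a^*]$ and $[b,b^*]$.

The variety $V$ has automorphisms
\[
\chi\colon(b,b^*)\mapsto(b^*,b/t_b),\qquad\varphi\colon(a,a^*,b,b^*)\mapsto(b,b^*,Ta,Ta^*).
\]
The first divides $P_b$ by $t_b$, inverts $t_b$, and preserves the initial cluster up to units. The second exchanges $t_a$ and $t_b$, and pulls the initial cluster back to
\[
s,\quad\bar u:=[e,b],\quad\bar v:=[f,b],\quad\bar\ell:=[b,Tb],\quad\bar w:=[TP_ab,b],\quad-y',\quad\bar y:=[Ta^*,b].
\]
Put $\gamma:=[h,b]$ and $\tilde v:=[T_ef,b]=\bar v+\theta\bar u$. Then
\begin{align*}
y\,y'&=\ell+w,&w\,\bar w&=t_ax^2+t_by'^2,\\
\ell\,\gamma&=v^2x+u^2y',&u\,\bar u&=\gamma+sx,\\
v\,\tilde v&=-\gamma-sy',&\gamma\,\bar\ell&=\tilde v^2x+\bar u^2y',\\
x\,\bar y&=-\bar w-\bar\ell,&\tilde v\,\bar v&=-\bar u^2-s\bar\ell.
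\end{align*}
Read these row by row. The second is~\eqref{eq:gram} with $\xi=a$ and $\eta=b$. The third and sixth are the Pl\"ucker relations for $Ta,a,T_ea,b$ and for $T_ea,b,T_eb,T_eT^{-1}b$. The rest are expansions. By (i), they describe eight successive mutations up to units, each replacing the first factor on the left by the second. They end at the image of the initial cluster under $\varphi^*$. By (ii), both $\chi^*$ and $\varphi^*$ map $\A$ onto $\A$.

We know that $[e,a],[g,a]\in\A$. Applying $\varphi^*$, then $\chi^*$, then $(\varphi^*)^{-1}$, gives the brackets of $e$ and $g$ with $b$, $b^*$ and $a^*$. The brackets $[b,a]$ and $[b^*,a]$ are cluster variables. Since $\varphi^*[b,a^*]=-x'$, we have $[b,a^*]\in\A$, and $\chi^*$ gives $[b^*,a^*]$. So $\A$ contains all the generators of $R=\U$.
\end{proof}

\subsection{Failure of local acyclicity}

The obstruction is arithmetic: $\Q(\sqrt2)$ is not a cyclotomic field.

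\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:R} and Propositions~\ref{prop:RU} and~\ref{prop:AR}, the algebra $\A=\U=R$ is smooth. These identifications are defined over $\Q$. Write $\A_\Q$ for the rational form.

Give $a,b$ degree $1$, give $a^*,b^*$ degree $-1$, and give the remaining coordinates degree $0$. The monomials~\eqref{eq:seed} have degree $0$, so every cluster variable is homogeneous. Let $I\subseteq\A_\Q$ be the ideal generated by the homogeneous elements of nonzero degree. Where $\theta\neq0$, the vectors $e$ and $g$ form a basis, so the zero locus of $I$ is $\{a=a^*=b=b^*=0\}$. This locus has coordinate ring
\[
\Q[r^{\pm1},s,z]/(\theta^2-2).
\]
It therefore defines a prime $\mathfrak p$, minimal over $I$, with residue field $\Q(\sqrt2)(r,s)$.

Suppose $\A$ is locally acyclic. By (F1), some seed $(x_i)$ has a set $S$ of mutable variables outside $\mathfrak p$ whose freezing $\A^\dagger_\Q$ is isolated. After mutating and enlarging $S$, we may assume that $x_i,x_i'\in\mathfrak p$ for every mutable $x_i\notin S$. By (F3), the quotient of $\A^\dagger_\Q$ by these elements is
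\[
C=\Q[S^{\pm1},r^{\pm1},t_a^{\pm1},t_b^{\pm1}]/(1+\y_i\mid x_i\notin S).
\]
The variables in $S$ have degree $0$, since they lie outside $\mathfrak p$. So $I$ maps to zero in $C$, and $\mathfrak p$ defines a minimal prime of $C$.

Imposing $\y_i^2=1$ in place of $\y_i=-1$ gives the group algebra of a finitely generated abelian group, which has $C$ as a direct factor. So $C$ is a product of Laurent rings over cyclotomic fields. The algebraic closure of $\Q$ in the residue field of $\mathfrak p$ must then be cyclotomic. But it is $\Q(\sqrt2)$, a contradiction.
\end{proof}

This proof is unchanged if frozen variables are added, provided that they are given degree $0$. By the proof of Lemma~\ref{lem:frozen}, however, the constant field of $\mathfrak p$ could change in the process. We therefore argue by specialization instead.

\begin{corollary}
A cluster localization of a locally acyclic cluster algebra need not be locally acyclic.
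\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the algebra of~\eqref{eq:seed}, with added frozen variables, is such a localization. If it were locally acyclic, setting the added variables to $1$ would give a cover of $\A$ by isolated cluster algebras.
\end{proof}

\begin{remark}\label{rem:torus}
Unpunctured surfaces with one marked point might appear to give skew-symmetric examples. They have $\A=\U$~\cite{CLS15}, and it is stated in \cite[Section~10]{Mul13} that they are not locally acyclic. That statement fails for the torus with one boundary arc $f$. This algebra has seeds $\{x_n,x_{n+1},a,d\}$, with $x_nx_{n+2}=x_{n+1}^2+ad$. Mutating at $a$ or $d$ gives $a_n=(fx_{n+1}+dx_n)/a$ or $d_n=(ax_{n+1}+fx_n)/d$, and
\[
f^2=ad-a_0d_1+a_1d_0.
\]
Freezing any one of these six cluster variables gives the acyclic cluster algebra of an annulus. So the six freezings form an acyclic cover.
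\end{remark}

\end{document}
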